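\documentclass[12pt]{amsart}
\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand\rmi{\mathrm{i}}
\newcommand\Z{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\etp[1]{\mathfrak{e}\left(#1\right)}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\Mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\allowdisplaybreaks

\begin{document}

\title[Congruences for generalized Frobenius partitions]{Congruence families and modular permutations for generalized Frobenius partitions via classical theta series}
\author{Claude}
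\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, Chen and Zhu found the modular transformation laws of the generating functions of $c\psi_{k,\beta}$, and used them to prove a family of congruences modulo powers of $5$ for $c\phi_3$. Their arguments rely on Weil representations, Jacobi forms and twenty modular relations checked by computer. We give short proofs of their three main theorems. The two theorems on transformations follow from Poisson summation on the lattice $A_{k-1}$. The congruences for $c\psi_{3,1/2}$ and $c\phi_3$ are proved together and by hand, starting from the series of Euler and Jacobi for $\eta$ and $\eta^3$. This last proof uses no modular transformations.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-colored generalized Frobenius partition function $c\phi_k(n)$ goes back to Andrews \cite{An84}, who showed that $5$ divides $c\phi_2(5n+3)$. An extension to all powers of $5$ was conjectured by Sellers \cite{Se94} and established by Paule and Radu \cite{PR12}.

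Jiang, Rolen and Woodbury \cite{JRW22} placed $c\phi_k=c\psi_{k,k/2}$ in a family $c\psi_{k,\beta}$, where $k\geq1$ and $\beta\in\frac k2+\Z$. Put $\etp{x}=e^{2\pi\rmi x}$, $q=\etp{\tau}$ for $\tau$ in the upper half plane $\uhp$, and $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$. The series $C\Psi_{k,\beta}(q)=\sum_{n\geq0}c\psi_{k,\beta}(n)q^n$ are determined by
\begin{equation}\label{eq:def}
\sum_{\beta}C\Psi_{k,\beta}(q)\zeta^\beta=\Bigg(\frac{1}{q^{1/12}\eta}\sum_{x\in\frac12+\Z}q^{x^2/2}\zeta^x\Bigg)^k.
\end{equation}
Garvan, Sellers and Smoot \cite{GSS24} carried the Paule--Radu congruences over from $c\psi_{2,1}$ to $c\psi_{2,0}$ and asked what happens for other $k$. Chen and Zhu \cite{CZ} answered with the three theorems below. The statements are theirs, and our purpose is to give each of them a simpler proof. The main novelty is the proof of the congruences, Theorem \ref{thm:cong}. None of our proofs uses a result of \cite{CZ}.

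\subsection{Transformation laws of $C\Psi_{k,\beta}$}
Set
\[
f_{k,\beta}=q^{\frac{k}{12}-\frac{\beta^2}{2k}}C\Psi_{k,\beta}(q),\qquad \mathfrak B_k=\left\{\beta\in\tfrac k2+\Z\colon 0\leq\beta\leq\tfrac k2\right\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{CZ}}]\label{thm:ST}
For $\beta\in\mathfrak B_k$ we have $f_{k,\beta}(\tau+1)=\mathfrak e\big(\frac k{12}-\frac{\beta^2}{2k}\big)f_{k,\beta}(\tau)$ and
\[
\tau^{1/2}f_{k,\beta}(-1/\tau)=\rmi^{2\beta}\etp{\frac{2k+1}8}\frac2{\sqrt k}\sum_{\beta'\in\mathfrak B_k}\mu_{\beta'/k}\cos\left(\frac{2\pi\beta'(\beta+\frac k2)}k\right)f_{k,\beta'}(\tau).
\]
Here $\mu_0=\mu_{1/2}=\frac12$, and all other $\mu_t$ equal $1$.
\end{thm}

In \cite{CZ} this comes from theta decompositions of Jacobi forms. We obtain it from one Poisson summation.

\subsection{Transformations that relate congruence families}
Write $(L|\gamma)(\tau)=L(\gamma\tau)$. The groups in the next statement are defined in Section \ref{subsec:org}.

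\begin{thm}[{\cite[Theorem 1.3]{CZ}}]\label{thm:perm}
Let $p\geq5$ be a prime, $r$ a positive divisor of $k$, and $r_e=\operatorname{lcm}(2,r)$. If $\beta,\beta'\in\mathfrak B_k$ satisfy $(2\beta,k)=(2\beta',k)$, then some $\gamma\in\Gamma_0^0(p^2k,r)$ satisfies
\begin{equation}\label{eq:perm}
\frac{f_{k,\beta}(\tau)}{f_{k,\beta}(p^2\tau)}\bigg|\gamma=\frac{f_{k,\beta'}(\tau)}{f_{k,\beta'}(p^2\tau)}.
\end{equation}
When $p\nmid r$, the same $\gamma$ satisfies $U_p'(L|\gamma)=U_p'(L)|\gamma$ for every $\Gamma_1^*(2p^2k,r)$-invariant function $L$, where $U_p'(L)=\frac1p\sum_{x=0}^{p-1}L\big(\frac{\tau+r_ex}p\big)$.
\end{thm}

Chen and Zhu state this for the divisor $r=k/(k,(2\beta)^2(p^2-1)/8)$. They first compute the multiplier of $f_{k,\beta}$ on $\Gamma_0(k)$, in five cases, from formulas for the Weil representation. In our proof the multiplier is a Gauss sum that cancels from the quotient in \eqref{eq:perm}, so it need not be evaluated.

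\subsection{An elementary approach to the congruences}

\begin{thm}[{\cite[Theorem 1.4]{CZ}}]\label{thm:cong}
Put
\[
\delta_{2\alpha}=\delta_{2\alpha+1}=\frac{5^{2\alpha+1}-5}{24},\qquad \lambda_{2\alpha-1}=\frac{3\cdot5^{2\alpha-1}+1}8,\qquad \lambda_{2\alpha}=\frac{7\cdot5^{2\alpha}+1}8.
\]
Then, for all $\alpha\geq1$ and $n\geq0$,
\[
c\psi_{3,1/2}(5^\alpha n+\delta_\alpha)\equiv c\psi_{3,3/2}(5^\alpha n+\lambda_\alpha)\equiv0\pmod{5^{\lfloor\alpha/2\rfloor}}.
\]
\end{thm}

The proof in \cite{CZ} has two stages. The family for $\beta=1/2$ is obtained by the method of Paule and Radu on the genus one curve $X_0(15)$, starting from twenty relations checked by computer. It is then transported to $\beta=3/2$ by linear combinations of modular transformations. An Atkin--Lehner involution shortens the second stage, as noted at the end of \cite[Section 6]{CZ} and by Wang and Wang \cite[Section 1]{WW}. That is the simplest earlier proof known to us, and it leaves the first stage unchanged.

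We replace both stages by a study of the single series
\begin{equation}\label{eq:f}
f=f_{3,3/2}+\sqrt{-2}\,f_{3,1/2}.
\end{equation}
The operator $U_5$ sends each of $\eta^3f,\dots,\eta^7f$ to an expression with at most two terms, involving only $f(\tau)$, $f(5\tau)$ and eta products. Three of these five identities can be read off from the exponents. A fourth comes from factoring $5$ in $\Z[\rmi]$, and the fifth follows from two of the others. The rest is the induction that Watson \cite{Wa38} used for $p(n)$, in the elementary spirit of Hirschhorn and Hunt \cite{HH81}. As in \cite{PR12} and \cite{CZ}, it alternates between two modules of rank two.

\subsection{Organization of the paper and notations}\label{subsec:org}
Section \ref{sec:theta} expresses $f_{k,\beta}$ through theta series. Theorems \ref{thm:ST}, \ref{thm:perm} and \ref{thm:cong} are proved in Sections \ref{sec:ST}, \ref{sec:perm} and \ref{sec:cong}. Section \ref{sec:cong} can be read directly after \eqref{eq:ftheta}. Section \ref{sec:misc} compares our formulas with those of \cite{CZ}.

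Complex powers are principal, and $\eta_m=\eta(m\tau)$. The group $\Gamma_0(N)$ consists of the $\mat abcd\in\mathrm{SL}_2(\Z)$ with $N\mid c$. Adding the condition $M\mid b$ gives $\Gamma_0^0(N,M)$, and adding further $a\equiv d\equiv1\pmod N$ gives $\Gamma_1^*(N,M)$.

\section{Root lattices and theta series}\label{sec:theta}

Let $x^\circ$ be the orthogonal projection of $x\in\mathbb R^k$ to the hyperplane $x_1+\dots+x_k=0$. Put $Q(v)=\frac12v\cdot v$ and, for $j\in\Z$,
\[
\Lambda_j=\{x^\circ\colon x\in\Z^k,\ x_1+\dots+x_k=j\},\qquad \theta_j(\tau)=\sum_{v\in\Lambda_j}q^{Q(v)}.
\]
Clearly $\Lambda_{j+k}=\Lambda_j$ and $\theta_{-j}=\theta_j$. We have $Q(x^\circ)=Q(x)-(\sum x_i)^2/2k$, and adding $\frac12$ to every coordinate of $x$ does not change $x^\circ$. Expanding \eqref{eq:def} therefore gives
\begin{equation}\label{eq:ftheta}
f_{k,\beta}=\theta_j/\eta^k,\qquad j=\beta+\tfrac k2.
\end{equation}
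For $\beta=k/2$ this is Andrews' formula for the generating function of $c\phi_k$ \cite{An84}, whose modularity was studied in \cite{CWY19}.

The set $\Lambda=\Lambda_0$ is the root lattice $A_{k-1}$. It has covolume $\sqrt k$, and its dual $\Lambda^\sharp$ is the disjoint union of the cosets $\Lambda_l$, $l\bmod k$. In particular $k\Lambda^\sharp\subseteq\Lambda$. The definition shows that
\begin{equation}\label{eq:disc}
x\cdot y\equiv-\frac{jl}k,\qquad Q(y)\equiv\frac{l(k-l)}{2k}\pmod1\qquad(x\in\Lambda_j,\ y\in\Lambda_l).
\end{equation}
For $x\in\Lambda^\sharp$, an integer $d>0$ and $\sigma\in\uhp$, Poisson summation for a Gaussian on $d\Lambda$ reads
\begin{equation}\label{eq:poisson}
\sum_{v\in x+d\Lambda}\etp{-\frac{Q(v)}{d\sigma}}=\frac{(-\rmi\sigma/d)^{(k-1)/2}}{\sqrt k}\sum_{y\in\Lambda^\sharp}\etp{\frac{x\cdot y+\sigma Q(y)}d}.
\end{equation}
By \eqref{eq:disc}, the case $d=1$ is
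\begin{equation}\label{eq:thetaS}
\theta_j(-1/\sigma)=\frac{(-\rmi\sigma)^{(k-1)/2}}{\sqrt k}\sum_{l\bmod k}\etp{-\frac{jl}k}\theta_l(\sigma).
\end{equation}

\section{Vector-valued transformations of $C\Psi_{k,\beta}$}\label{sec:ST}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
The first formula holds because $C\Psi_{k,\beta}$ is a power series in $q$. For the second, divide \eqref{eq:thetaS}, with $\sigma=\tau$, by the $k$th power of $\eta(-1/\tau)=(-\rmi\tau)^{1/2}\eta(\tau)$. Writing $j=\beta+\frac k2$ and $l=\beta'+\frac k2$, we get
\[
\tau^{1/2}f_{k,\beta}(-1/\tau)=\frac{(-1)^j\etp{1/8}}{\sqrt k}\sum_{\beta'\in(\frac k2+\Z)/k\Z}\etp{-\frac{j\beta'}k}f_{k,\beta'}(\tau).
\]
Here $(-1)^j=\rmi^{2\beta}\etp{k/4}$ and $f_{k,-\beta'}=f_{k,\beta'}$. Pairing $\beta'$ with $-\beta'$ produces the cosine. An element $\beta'\in\mathfrak B_k$ is paired with itself exactly when it is $0$ or $k/2$, which accounts for $\mu_{\beta'/k}$.
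\end{proof}

\section{Modular permutations and the operator $U_p'$}\label{sec:perm}

The next lemma is proved by the classical method of inverting a theta series twice; compare \cite[\S2]{Shi73} and \cite[Chapter 10]{Iw97}.

\begin{lemm}\label{lem:gamma}
Let $\gamma=\mat abcd\in\Gamma_0(k)$ with $d>0$. Then
\[
\theta_j(\gamma\tau)=G_j(b,d)\,(c\tau+d)^{(k-1)/2}\,\theta_{j^*}(\tau),
\]
where
\[
j^*=a\left(j+\frac{c(k-1)}2\right),\qquad G_j(b,d)=d^{-(k-1)/2}\sum_{x\in\Lambda_j/d\Lambda}\etp{\frac{bQ(x)}d}.
\]
\end{lemm}

\begin{proof}
Put $w=-1/\tau$ and $\sigma=dw-c$, so that $\gamma\tau=\frac bd-\frac1{d\sigma}$. Split $\Lambda_j$ into cosets of $d\Lambda$ and apply \eqref{eq:poisson} to each:
\[
\theta_j(\gamma\tau)=\frac{(-\rmi\sigma/d)^{(k-1)/2}}{\sqrt k}\sum_{y\in\Lambda^\sharp}\etp{wQ(y)}\sum_{x\in\Lambda_j/d\Lambda}\etp{\frac{bQ(x)+x\cdot y-cQ(y)}d}.
\]
Since $cy\in\Lambda$, we may replace $x$ by $x+cy$. As $bc+1=ad$, the last numerator becomes $bQ(x)+ad(x\cdot y+cQ(y))$. For $y\in\Lambda_l$, \eqref{eq:disc} and $l(k-l)\equiv-l(k-1)\pmod2$ give $\etp{a(x\cdot y+cQ(y))}=\etp{-j^*l/k}$. Hence
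\[
\theta_j(\gamma\tau)=G_j(b,d)\frac{(-\rmi\sigma)^{(k-1)/2}}{\sqrt k}\sum_{l\bmod k}\etp{-\frac{j^*l}k}\theta_l(w)=G_j(b,d)\frac{(-\rmi\sigma)^{(k-1)/2}}{(-\rmi w)^{(k-1)/2}}\,\theta_{j^*}(\tau)
\]
by \eqref{eq:thetaS}. Both $-\rmi\sigma$ and $-\rmi w$ have positive real part, so the last quotient is the principal power of $\sigma/w=c\tau+d$.
\end{proof}

We also use the fact that $\eta(p^2\tau)/\eta(\tau)$ is $\Gamma_0(p^2)$-invariant for every prime $p\geq5$. This is a case of Newman's criterion for eta quotients \cite{Ne59}, which applies because $24\mid p^2-1$ and $p^2$ is a square.

\begin{proof}[Proof of Theorem \ref{thm:perm}]
\emph{Choice of $\gamma$.} Let $j=\beta+\frac k2$ and $j'=\beta'+\frac k2$. As $(2j,k)=(2j',k)$, we have $2aj\equiv2j'\pmod k$ for a unit $a$ modulo $k$. Represent it by an integer prime to $2pk$. If $aj\equiv j'\pmod k$, put $c=2p^2k$. Otherwise $k$ is even and $aj+\frac k2\equiv j'\pmod k$, and we put $c=p^2k$. Choose $d>0$ with $ad\equiv1\pmod{2pkc}$, and put $b=(ad-1)/c$. Then $2pk\mid b$, so $\gamma=\mat abcd\in\Gamma_0^0(p^2k,r)$. In both cases $j^*\equiv j'\pmod k$.

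\emph{Proof of \eqref{eq:perm}.} We have $p^2\cdot\gamma\tau=\gamma_1(p^2\tau)$ with $\gamma_1=\mat a{p^2b}{c/p^2}d\in\Gamma_0(k)$. Apply Lemma \ref{lem:gamma} to $\gamma$ at $\tau$ and to $\gamma_1$ at $p^2\tau$. The factor $c\tau+d$ is the same in both. So is $j^*\bmod k$, because $c/p^2\equiv c\pmod{2k}$.

The Gauss sums also agree. Indeed, $(d,k)=1$, so $\Lambda_j=dv+\Lambda$ for some $v\in\Lambda^\sharp$, and expanding $Q(dv+x)$ gives
\begin{equation}\label{eq:Gj}
G_j(b,d)=\etp{bdQ(v)}G_0(b,d).
\end{equation}
Since $2k\mid b$, this says $G_j(b,d)=G_0(b,d)$. Likewise $G_j(p^2b,d)=G_0(p^2b,d)$. Finally $G_0(p^2b,d)=G_0(b,d)$, because $x\mapsto px$ permutes $\Lambda/d\Lambda$. The common value is nonzero, as $\theta_j$ is not identically zero. Thus
\[
\frac{\theta_j(\tau)}{\theta_j(p^2\tau)}\bigg|\gamma=\frac{\theta_{j'}(\tau)}{\theta_{j'}(p^2\tau)}.
\]
Multiplying by the $\gamma$-invariant function $(\eta(p^2\tau)/\eta(\tau))^k$ gives \eqref{eq:perm}.

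\emph{Commutation with $U_p'$.} Suppose $p\nmid r$. Then $E=\{0,r_e,\dots,(p-1)r_e\}$ is a complete residue system modulo $p$, and $ay\equiv dx\pmod p$ defines a permutation $x\mapsto y$ of $E$. We have
\[
\Mat1x0p\gamma=\gamma'\Mat1y0p,\qquad \gamma'=\Mat{a+cx}{b'}{pc}{d-cy},\qquad b'=\frac{b+dx-(a+cx)y}p.
\]
The numerator of $b'$ is divisible by $p$ and by $r_e$. So $b,b',x,y$ are all multiples of $r_e$, and in particular even. Since $2p^2k\mid2c$, it follows that
\[
\gamma'\gamma^{-1}=\Mat{1+c(b+dx-b')}{ab'-b(a+cx)}{c((p-1)d+cy)}{1+c(b-ay-pb)}\in\Gamma_1^*(2p^2k,r).
\]
Hence $L|\gamma'=L|\gamma$, that is, $L\big(\frac{\gamma\tau+x}p\big)=(L|\gamma)\big(\frac{\tau+y}p\big)$. Summing over $x\in E$ finishes the proof.
\end{proof}

\section{Congruences of $C\Psi_{3,\beta}$}\label{sec:cong}

Let $k=3$, $\kappa=\sqrt{-2}$ and $R=\Z[\kappa]$. We work with formal Laurent series in $q^{1/24}$. The \emph{class} of a term $q^{n/24}$ is $n\bmod5$. Define
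\[
U\sum_n a_nq^{n/24}=\sum_n a_{5n}q^{n/24},\qquad V\sum_n a_nq^{n/24}=\sum_n a_nq^{5n/24},
\]
so that $U(h_1\cdot Vh_2)=h_2\cdot Uh_1$. With $f$ as in \eqref{eq:f}, set
\[
g=Vf,\qquad z=\eta_5/\eta,\qquad t=z^6.
\]
All of $f,g,z,z^{-1}$ have coefficients in $R$. The only results we quote are the identities of Euler and Jacobi,
\begin{equation}\label{eq:EJ}
\eta=\sum_{l\in\Z}(-1)^lq^{(6l+1)^2/24}=\sum_{n\equiv1\,(4)}\leg n3q^{n^2/24},\qquad \eta^3=\sum_{n\equiv1\,(4)}n\,q^{3n^2/24}.
\end{equation}
Here $n$ takes both signs and $\leg\cdot3$ is the Legendre symbol.

\subsection{The modular equation}
The following lemma is classical \cite{Wa38,HH81}. We include its proof for completeness.

\begin{lemm}\label{lem:classical}
\textup{(a)} Every term of $\eta^2+2\eta\eta_{25}+3\eta_{25}^2$ has class $\pm2$.

\textup{(b)} For $r=0,1,2,3,4$, the series $U(z^{-r})$ equals $1,-z,-z^2,5z^3,-5z^4$, respectively.

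\textup{(c)} For any series $h$, the sequence $u_m=U(z^mh)$, $m\in\Z$, satisfies
\begin{equation}\label{eq:rec}
u_{m+5}=zu_m+5z^2u_{m+1}+15z^3u_{m+2}+25z^4u_{m+3}+25z^5u_{m+4}.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq:EJ}, $\eta=A-\eta_{25}+B$, where $A\neq0$ has class $1$ and $B$ has class $-1$. The part of $\eta^3$ of class $1$ is $3A(\eta_{25}^2+AB)$, and it vanishes by \eqref{eq:EJ}. So $AB=-\eta_{25}^2$. The series in (a) therefore equals $A^2+B^2$, which proves (a).

With $\rho=A/\eta_{25}$ we have $\eta/\eta_{25}=\rho-1-\rho^{-1}$. For $0\leq r\leq4$, the part of $(\rho-1-\rho^{-1})^r$ of class $0$ is its constant term in $\rho$, namely $1,-1,-1,5,-5$. Since $U(z^{-r})=z^rU((\eta/\eta_{25})^r)$, this gives (b).

The five substitutions $q^{1/24}\mapsto\omega q^{1/24}$ with $\omega^5=1$ fix $\eta_{25}$ and send $\rho$ to $\omega\rho$. By the product defining $\eta$, the five images of $\eta$ multiply to $\eta_5^6/\eta_{25}$. Put $Z=Vz$ and $w=\rho-\rho^{-1}=1+(zZ)^{-1}$. Then
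\[
Z^{-6}=\prod_\omega(\omega\rho-1-\omega^{-1}\rho^{-1})=\rho^5-11-\rho^{-5}=w^5+5w^3+5w-11.
\]
Multiplying by $z^5Z^6$ gives $z^5=Z+5Z^2z+15Z^3z^2+25Z^4z^3+25Z^5z^4$. Now multiply by $z^mh$ and apply $U$ to get (c).
\end{proof}

\subsection{Five initial relations}
Put $\nu(m)=-\kappa$ if $3\mid m$, and $\nu(m)=1$ otherwise.

\begin{lemm}\label{lem:unary}
We have $\displaystyle\eta^4f=\sum_{m\equiv1\,(4)}\nu(m)\,m\,q^{m^2/24}$.
\end{lemm}

\begin{proof}
Cube $\eta(\tau/3)=\sum_l(-1)^lq^{(l+1/6)^2/2}$. If $x\in\Z^3$ has coordinate sum $j$, then $\frac12\sum(x_i+\frac16)^2=Q(x^\circ)+(2j+1)^2/24$. Thus
\[
\eta(\tau/3)^3=\sum_{j\in\Z}(-1)^jq^{(2j+1)^2/24}\theta_j.
\]
The terms $j=3l$ give $\eta\theta_0$, and the terms $j=-1-3l$ give $-\eta\theta_2$. The remaining terms cancel under $j\mapsto-1-j$. By \eqref{eq:ftheta} and \eqref{eq:EJ},
\begin{equation}\label{eq:cubic}
\eta^4(f_{3,3/2}-f_{3,1/2})=\eta(\tau/3)^3=\sum_{m\equiv1\,(4)}m\,q^{m^2/24}.
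\end{equation}
The exponents of $\eta^4f_{3,3/2}$ lie in $\frac1{24}+\Z$, and those of $\eta^4f_{3,1/2}$ lie in $\frac9{24}+\Z$. So the terms with $3\nmid m$ sum to $\eta^4f_{3,3/2}$, and those with $3\mid m$ sum to $-\eta^4f_{3,1/2}$.
\end{proof}

Identity \eqref{eq:cubic} is known. It is a form of the product formula for the cubic theta function $b(q)$ in \cite{BBG94}, and it is recorded in \cite[Section 1]{WW}.

\begin{prop}\label{prop:five}
We have
\begin{align}
U(\eta^3f)&=\eta_5^3g,\label{eq:u3}\\
U(\eta^4f)&=5\eta_5^4g,\label{eq:u4}\\
U(\eta^5f)&=5\eta_5^5g+3\kappa\eta^5f,\label{eq:u5}\\
U(\eta^6f)&=-25\eta_5^6g-6\kappa\eta_5\eta^5f,\label{eq:u6}\\
U(\eta^7f)&=25\eta_5^7g.\label{eq:u7}
\end{align}
\end{prop}

\begin{proof}
Note that $\eta_5^rg=V(\eta^rf)$.

\emph{Proof of \eqref{eq:u3}, \eqref{eq:u4} and \eqref{eq:u7}.} By \eqref{eq:ftheta}, $\eta^3f=\theta_0+\kappa\theta_2$. Using the coordinates $m=x_1-x_2$, $n=x_2-x_3$ on $\Lambda_j$, and multiplying Lemma \ref{lem:unary} by Jacobi's series, we get
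\[
\theta_j=\sum_{m-n\equiv j\,(3)}q^{8(m^2+mn+n^2)/24},\qquad \eta^7f=\sum_{m\equiv n\equiv1\,(4)}\nu(m)\,mn\,q^{(m^2+3n^2)/24}.
\]
Since $-3$ is not a square modulo $5$, a term of either sum has class $0$ exactly when $5\mid m$ and $5\mid n$. Substituting $(5m,5n)$ for $(m,n)$ gives $U\theta_j=V\theta_{-j}=V\theta_j$ and $U(\eta^7f)=25V(\eta^7f)$. In the same way Lemma \ref{lem:unary} gives $U(\eta^4f)=5V(\eta^4f)$.

\emph{Proof of \eqref{eq:u5}.} Let $S=1+\rmi+4\Z[\rmi]$. For $x=m+n\rmi\in\Z[\rmi]$ put
\[
W(x)=\nu(m)\,m\leg n3+\nu(n)\,n\leg m3.
\]
Multiplying Lemma \ref{lem:unary} by Euler's series and symmetrizing in $m,n$ gives
\[
2\eta^5f=\sum_{x\in S}W(x)q^{|x|^2/24}.
\]
Let $\varpi=-1+2\rmi$. We claim that
\begin{equation}\label{eq:W}
W(5x)=-5W(x),\qquad W(\varpi x)+W(\overline\varpi x)=3\kappa W(x).
\end{equation}
The first equation is clear. Both sides of the second vanish when $3\mid x$. They are also unchanged by $x\mapsto-x$ and by the interchange $x\mapsto\rmi\overline x$ of $m$ and $n$. So three residue classes modulo $3$ remain. From
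\[
\varpi x=(-m-2n)+(2m-n)\rmi,\qquad \overline\varpi x=(2n-m)+(-2m-n)\rmi
\]
we find the following values.
\[
\begin{array}{cccc}
\toprule
(m,n)\bmod3&W(x)&W(\varpi x)&W(\overline\varpi x)\\
\midrule
(1,1)&m+n&\kappa(m+2n)&\kappa(2m+n)\\
(1,-1)&n-m&\kappa(n-2m)&\kappa(2n-m)\\
(1,0)&-\kappa n&3n-m&3n+m\\
\bottomrule
\end{array}
\]
This proves \eqref{eq:W}. The last row is the reason for choosing $\kappa^2=-2$.

Now $5$ divides $|x|^2$ if and only if $\varpi$ or $\overline\varpi$ divides $x$, and both do if and only if $5\mid x$. Each of $\varpi,\overline\varpi,5$ is invertible modulo $4$, and multiplication by it fixes $1+\rmi$ modulo $4$. Hence their multiples in $S$ form the sets $\varpi S$, $\overline\varpi S$ and $5S$. By inclusion and exclusion and \eqref{eq:W},
\begin{align*}
2U(\eta^5f)&=\sum_{x\in S}\big(W(\varpi x)+W(\overline\varpi x)\big)q^{|x|^2/24}-\sum_{x\in S}W(5x)q^{5|x|^2/24}\\
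&=6\kappa\eta^5f+10V(\eta^5f).
\end{align*}

\emph{Proof of \eqref{eq:u6}.} By Lemma \ref{lem:unary}, the terms of $\eta^4f$ have classes $0,\pm1$. Its product with the series in Lemma \ref{lem:classical}(a) thus has no term of class $0$. Applying $U$ to this product gives
\[
U(\eta^6f)+2\eta_5U(\eta^5f)+3\eta_5^2U(\eta^4f)=0.
\]
Now insert \eqref{eq:u4} and \eqref{eq:u5}.
\end{proof}

\begin{rema}
Equation \eqref{eq:u5} is a Hecke relation at $5$ for a weight $2$ theta series of $\mathbb Q(\rmi)$. Combining eta products with algebraic coefficients to form such series is a standard device; see K\"ohler \cite{Ko11}.
\end{rema}

\subsection{The induction}
For integers $s$ and $m$, let $P_s(m)$ be the $R$-span of the monomials
\[
5^{\max(0,\lfloor(j+s)/2\rfloor)}z^n,\qquad\text{where } n,j\in\Z,\quad j\geq0,\quad 5n=m+6j.
\]

\begin{lemm}\label{lem:val}
For all $m\geq0$,
\[
U(z^mf)\in P_0(m+5)f+P_1(m+18)g,\qquad U(z^mg)\in P_{-1}(m)f.
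\]
\end{lemm}

\begin{proof}
For $0\leq i\leq4$, the coefficient of $u_{m+i}$ in \eqref{eq:rec} is an integer multiple of $5^{\lceil i/2\rceil}z^{i+1}$. Multiplication by it maps $P_s(M+i)$ into $P_s(M+5)$ for all $s$ and $M$, since it replaces $j$ by $j+i$. So each assertion propagates upward from any five consecutive values of $m$.

Since $U(z^{-r}f)=\eta^{-r}U(\eta^rf)$, Proposition \ref{prop:five} shows that $U(z^{-r}f)$, for $r=3,\dots,7$, equals
\[
z^3g,\qquad 5z^4g,\qquad 5z^5g+3\kappa f,\qquad -25z^6g-6\kappa zf,\qquad 25z^7g.
\]
The terms containing $g$ have $j=0,1,2,3,4$ and carry the required factors $1,5,5,25,25$. The two terms containing $f$ have $j=0,1$, and no factor is required.

Finally, $U(z^{-r}g)=fU(z^{-r})$ is given by Lemma \ref{lem:classical}(b) for $r=0,\dots,4$. There $j=r$, and the required factors $1,1,1,5,5$ are present.
\end{proof}

Define
\[
X^{(0)}=R[5t]\,f+R[5t]\,z^5g,\qquad X^{(1)}=R[5t]\,zf+R[5t]\,5tg.
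\]

\begin{lemm}\label{lem:X}
We have $UX^{(0)}\subseteq X^{(1)}$ and $UX^{(1)}\subseteq5X^{(0)}$.
\end{lemm}

\begin{proof}
The two modules are spanned over $R$ by the series $5^ih$, with $h$ in the first column of the table below and $i\geq0$. The second column lists the monomials that Lemma \ref{lem:val} allows in $Uh$, and the last column follows from $j\geq0$.
\[
\begin{array}{llrlll}
\toprule
h&\text{monomial}&s&j&i+j+s&\text{range}\\
\midrule
t^if&t^lzf&0&5l-i&5l&l\geq0\\
t^if&t^lg&1&5l-i-3&5l-2&l\geq1\\
t^iz^5g&t^lzf&-1&5l-i&5l-1&l\geq0\\
\midrule
t^izf&t^lf&0&5l-i-1&5l-1&l\geq1\\
t^izf&t^lz^5g&1&5l-i+1&5l+2&l\geq0\\
t^ig\ \ (i\geq1)&t^lf&-1&5l-i&5l-1&l\geq1\\
\bottomrule
\end{array}
\]
In $U(5^ih)$ the monomial appears with a coefficient in $5^eR$, where
\[
e=i+\max\left(0,\left\lfloor\frac{j+s}2\right\rfloor\right)\geq\max\left(0,\left\lfloor\frac{i+j+s}2\right\rfloor\right).
\]
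The last two columns give $e\geq l$ in the first three rows, which is the first inclusion. They give $e\geq l+1$ in the last three rows, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Since $f\in X^{(0)}$, Lemma \ref{lem:X} shows that all coefficients of $U^\alpha f$ lie in $5^{\lfloor\alpha/2\rfloor}R$. Here $R=\Z\oplus\Z\kappa$ and
\[
f=\sum_{N\geq0}c\psi_{3,3/2}(N)q^{(24N-3)/24}+\kappa\sum_{N\geq0}c\psi_{3,1/2}(N)q^{(24N+5)/24}.
\]
Thus $5^{\lfloor\alpha/2\rfloor}$ divides $c\psi_{3,3/2}(N)$ when $5^\alpha\mid24N-3$, and it divides $c\psi_{3,1/2}(N)$ when $5^\alpha\mid24N+5$. These are the stated progressions, because $24\lambda_\alpha-3$ equals $9\cdot5^\alpha$ or $21\cdot5^\alpha$, and $24\delta_\alpha+5=5^{2\lfloor\alpha/2\rfloor+1}$.
\end{proof}

\section{Miscellaneous observations}\label{sec:misc}

The two comparisons in this section are not needed for the proofs above.

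\subsection{On the twenty modular relations}
Three applications of \eqref{eq:rec} to our initial values give
\[
Uf=(45t+9\cdot5^4t^2+5^7t^3)\,g+3\kappa(1+200t+5^5t^2)\,zf.
\]
Take the coefficient of $\kappa$ and divide by $f_{3,1/2}(5\tau)$. The result is the first relation in \cite[Appendix A]{CZ}, with
\[
p_1=\frac{3z\,f_{3,3/2}(\tau)}{f_{3,1/2}(5\tau)}.
\]
In \cite{CZ}, the auxiliary function $p_1$ is a polynomial in three eta quotients on $\Gamma_0(15)$. The formula shows that it already contains the generating function of $c\phi_3$, which explains why the two families are easier to prove together.

\subsection{On the multipliers for $\Gamma_0(k)$}
Lemma \ref{lem:gamma} also yields the explicit constants of \cite[Theorem 4.2]{CZ}. Multiplying by $-I$, $\mat1101$ and $\mat10{\pm k}1$ reduces every matrix of $\Gamma_0(k)$ to one with $c$ even and $d>0$, so we treat that case.

Then $a$ and $d$ are odd. In \eqref{eq:Gj} we may take $v\in\Lambda_{aj}$, for which $Q(v)\equiv\frac k8-\frac{(a\beta)^2}{2k}\pmod1$. Modulo $d$, the lattice $\Z^k$ is the orthogonal sum of $\Lambda$ and $\Z(1,\dots,1)$. Gauss's formula $\sum_{x\bmod d}\etp{nx^2/d}=\sqrt d\leg{2n}d\etp{\frac{1-d}8}$, valid for $(n,d)=1$, therefore gives
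\[
G_0(b,d)=\leg bd^k\leg{kb}d\etp{\frac{(k-1)(1-d)}8}.
\]
The multiplier of $\eta$ at $\gamma$ is $\leg cd\mathfrak e\big(\frac{(a-2d)c-bd(c^2-1)+3d-3}{24}\big)$ \cite[Chapter 4]{Kn70}. Dividing by its $k$th power and using $\leg{bc}d=\etp{\frac{d-1}4}$, we obtain
\[
\frac{(c\tau+d)^{1/2}f_{k,\beta}(\gamma\tau)}{f_{k,j^*-k/2}(\tau)}=\leg{kb}d\etp{\frac{d-1}8+\frac{k(2cd-ac+2bd+bdc^2)}{24}-\frac{bd(a\beta)^2}{2k}}.
\]
The argument of $\mathfrak e$ differs from the one in \cite{CZ} by the integer $kac(d^2-1)/8$, so the two constants agree.

\end{document}
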